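\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\hdim}{\dim_H}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A sharp probabilistic Takens theorem}
\author{Claude}
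\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a probability measure on a Borel set $X\subset\R^N$ and let $T\colon X\to X$. Bara\'nski, Gutman and \'Spiewak proved that a typical $k$-delay coordinate map is injective on a set of full measure if $T$ is injective and locally Lipschitz, has few periodic points, and $k>\hdim\mu$. We replace these hypotheses by a necessary and sufficient condition, valid for every Borel map $T$. For injective aperiodic $T$ it says that the distribution of the delay vector in $\R^k$ is typically singular. We then treat the critical case $k=\hdim\mu$ for measures carried by a set of $\sigma$-finite $k$-dimensional Hausdorff measure. If $T$ is an injective aperiodic Lipschitz map of a compact set, which preserves $\mu$ or is bi-Lipschitz, then $k$ measurements of a prevalent observable suffice if and only if $\mu$ is purely $k$-unrectifiable. For example, two measurements reconstruct almost every state of a Smale--Williams solenoid of dimension two.
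\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that a physical system evolves by a rule $T\colon X\to X$ on a phase space $X\subset\R^N$, and that at each moment one can record only the value of an \emph{observable} $h\colon X\to\R$. After $k$ measurements, what is known about the initial state $x$ is its image under the \emph{delay-coordinate map}
\[
\phi_{h,k}(x)=(h(x),h(Tx),\ldots,h(T^{k-1}x)).
\]
The reconstruction problem asks how large $k$ must be for this vector to determine $x$. By the theorems of Takens \cite{T81} and Sauer, Yorke and Casdagli \cite{SYC91}, under suitable assumptions on $T$ it is typically enough that $k$ exceeds twice the dimension of $X$. If the initial state is drawn from a probability measure $\mu$, one only needs $\phi_{h,k}$ to be \emph{almost surely injective}, that is, injective on a Borel set of full $\mu$-measure. Bara\'nski, Gutman and \'Spiewak showed that this halves the number of measurements.

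To state their result, fix $k\in\N$ and let $\mP$ be the space of real polynomials on $\R^N$ of degree at most $2k-1$. We say that a property holds for a \emph{typical} observable if, for every locally Lipschitz $h\colon X\to\R$, it holds for $h+P$ for Lebesgue almost every $P\in\mP$. Put
\[
X_p=\big\{x\in X:\#\{x,Tx,\ldots,T^{k-1}x\}=p\big\},\qquad p=1,\ldots,k.
\]
If $T$ is injective and $p<k$, then $X_p$ is the set of periodic points of minimal period $p$. We write $\mH^p$ for the $p$-dimensional Hausdorff measure and $\Leb_p$ for the Lebesgue measure on $\R^p$.

\begin{thm}[{\cite[Theorem 4.3]{BGS20}, Lipschitz case}]\label{thm:BGS}
Let $\mu$ be a Borel probability measure on a Borel set $X\subset\R^N$, and let $T\colon X\to X$ be injective and locally Lipschitz. If $\mH^k(X)=0$ and $\mu|_{X_p}\perp\mH^p$ for $p<k$, then $\phi_{h,k}$ is almost surely injective for a typical observable $h$.
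\end{thm}

The dimension assumption can be placed on $\mu$ rather than $X$, so that $k>\hdim\mu$ is enough (see \cite{BGS22}). Later work gave almost sure prediction for non-injective Lipschitz maps \cite{BGS24a} and regularity of the inverse for diffeomorphisms \cite{S25}. In the opposite direction, suppose that $X$ is compact, $T$ is Lipschitz, and either $\mu$ is invariant or $T$ is bi-Lipschitz. Then for $k<\hdim\mu$ almost sure injectivity fails for a prevalent Lipschitz observable \cite{BGS24b}. These results leave the critical case $k=\hdim\mu$ undecided when $\mu$ is not singular to $\mH^k$; this borderline is also pointed out in \cite{S26}.

Our first result identifies the exact condition behind Theorem~\ref{thm:BGS}. For a countable-to-one (for instance, injective) map $T$, call an observable $h$ \emph{$k$-singular} if the push-forward measures satisfy
\begin{equation}\label{eq:ksing}
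\phi_{h,p}(\mu|_{X_p})\perp\Leb_p\qquad\text{for }p=1,\ldots,k.
\end{equation}
When $\mu(X_k)=1$, this just says that the distribution of the delay vector is singular.

\begin{thm}[\textbf{Sharp probabilistic Takens theorem}]\label{thm:main_simple}
Let $\mu$ be a Borel probability measure on a Borel set $X\subset\R^N$, let $T\colon X\to X$ be a countable-to-one Borel map and let $k\in\N$.
\begin{enumerate}[\rm(a)]
\item For every Borel function $h\colon X\to\R$ and almost every $P\in\mP$, if $h+P$ is $k$-singular, then $\phi_{h+P,k}$ is almost surely injective.
\item The map $\phi_{h,k}$ is almost surely injective for a typical observable if and only if a typical observable is $k$-singular.
\end{enumerate}
\end{thm}

A locally Lipschitz map into $\R^p$ sends $\mH^p$-null sets to Lebesgue null sets. Hence, under the assumptions of Theorem~\ref{thm:BGS}, \emph{every} locally Lipschitz observable is $k$-singular, and Theorem~\ref{thm:BGS} is a special case of (a). The extended version, Theorem~\ref{thm:main}, gives a necessary and sufficient condition for an arbitrary Borel map $T$. It also yields the H\"older case of \cite[Theorem~4.3]{BGS20}, and it adapts to the infinite-dimensional phase spaces asked about in \cite{BGS20} (Corollary~\ref{cor:holder} and Remark~\ref{rem:infinite}).

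In the critical case the condition becomes geometric. We call $\mu$ \emph{purely $k$-unrectifiable} if it is carried by a Borel set which meets every Lipschitz image of $\R^k$ in an $\mH^k$-null set. Prevalence is recalled in Section~\ref{sec:prelim}.

\begin{thm}[\textbf{Probabilistic Takens theorem in the critical dimension}]\label{thm:crit_simple}
Let $X\subset\R^N$ be compact and let $T\colon X\to X$ be injective and Lipschitz. Let $\mu$ be a Borel probability measure on $X$, carried by a set of $\sigma$-finite $\mH^k$-measure and giving no mass to periodic points of period less than $k$. Assume that $\mu$ is $T$-invariant or that $T$ is bi-Lipschitz. Then the following are equivalent.
\begin{enumerate}[\rm(i)]
\item The map $\phi_{h,k}$ is almost surely injective for a prevalent Lipschitz observable $h$.
\item The measure $\mu$ is purely $k$-unrectifiable.
\end{enumerate}
If $T$ is bi-Lipschitz, they are also equivalent to the conclusion of Theorem~\ref{thm:BGS}.
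\end{thm}

Thus, for a purely unrectifiable attractor of positive finite $\mH^k$-measure, equipped with a measure $\mu\ll\mH^k$, the number of measurements drops from $k+1$ to $k$, and by \cite{BGS24b} it cannot drop further. Theorem~\ref{thm:crit} is a version which allows periodic points and non-injective maps. The assumption of $\sigma$-finiteness is not needed in Theorem~\ref{thm:main_simple}, but without it we do not obtain a full geometric description; see Remark~\ref{rem:energy}.

The closest earlier work outside dynamics is due to Tasso \cite{Tas25}. He proved that if almost every orthogonal projection of a measure is singular, then almost every projection is almost surely injective, and that the converse holds if the measure is singular to the Hausdorff measure on every affine $k$-plane \cite[Theorem~1.2 and Corollary~1.3]{Tas25}. In particular, he settled the critical case for orthogonal projections of purely unrectifiable sets of finite measure. His paper also treats families of projections on locally compact metric spaces. The principle that singular images force injectivity should therefore be credited to him.

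Delay-coordinate maps lack the transversality enjoyed by orthogonal projections. The rank of the linear map $P\mapsto\phi_{P,k}(x)-\phi_{P,k}(y)$ drops when the orbits of $x$ and $y$ are short or merge. Unless $T$ is locally bi-Lipschitz, its singular values need not be comparable to $\|x-y\|$ even when the rank is full. We prove a version of the principle which is conditional on an arbitrary Borel map and uses only the rank, deriving it from a theorem of De Philippis and Rindler \cite{DPR16}. The pairs of lower rank are then sorted into countably many equivalence relations, and the principle is applied within their classes.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects notation and the results we quote. Section~\ref{sec:affine} treats affine families of maps, without dynamics. The extended versions of Theorems~\ref{thm:main_simple} and~\ref{thm:crit_simple} are proved in Sections~\ref{sec:takens} and~\ref{sec:critical}. Section~\ref{sec:examples} compares two systems of the same dimension which need different numbers of measurements.

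\section{Preliminaries}\label{sec:prelim}

We write $B(x,r)$ for an open ball, $|R|$ for the diameter of a set $R$, and $\sigma_p(M)$ for the $p$-th largest singular value of a linear map $M$. The push-forward of a measure $\nu$ under $f$ is $f\nu$. The dimension $\hdim\nu$ is the infimum of the Hausdorff dimensions of the Borel sets carrying $\nu$.

If $\pi\colon X\to W$ is a Borel map of standard Borel spaces and $\mu$ is a probability measure on $X$, then $\{\mu^\pi_w\}_{w\in W}$ denotes a Borel system of conditional measures. Thus $\mu=\int\mu^\pi_w\,d\pi\mu(w)$, and $\mu_w^\pi(\pi^{-1}(w))=1$ for $\pi\mu$-almost every $w$. Recall that injective Borel maps take Borel sets to Borel sets \cite[Section~15]{K95}.

For a finite measure $\nu$ on $X$ and a Borel map $\phi\colon X\to\R^p$ let
\[
S(\phi,\nu)=\Big\{z\in\R^p:\lim_{n\to\infty}n^p\,\phi\nu(B(z,1/n))=\infty\Big\}.
\]
By the differentiation theorem \cite[Chapter~7]{R87}, this set is Lebesgue null and $\phi\nu$ is absolutely continuous on its complement. Hence $\phi\nu\perp\Leb_p$ if and only if $S(\phi,\nu)$ carries $\phi\nu$. Moreover,
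\begin{equation}\label{eq:maximal}
\sup_{\rho>0}\rho^{-p}\phi\nu(B(z,\rho))<\infty\quad\text{for $\Leb_p$-almost every }z.
\end{equation}
If $\phi$ and $\nu$ depend on a parameter in a Borel way, then the condition $z\in S(\phi,\nu)$ is jointly Borel in $z$ and the parameter.

\begin{thm}[{\cite[Corollary 1.12]{DPR16}}]\label{thm:DPR}
Let $\tau_1,\ldots,\tau_r$ be finite $\R^d$-valued measures on $\R^d$ whose distributional divergences are finite measures. Let $\kappa$ be a finite positive measure such that $\kappa\ll|\tau_i|$ for every $i$, where $|\tau_i|$ is the total variation. If the vectors $d\tau_i/d|\tau_i|$ span $\R^d$ at $\kappa$-almost every point, then $\kappa\ll\Leb_d$.
\end{thm}

The cited statement has $r=d$. The general case follows by splitting $\kappa$ according to which $d$ of the vectors form a basis.

A set in a Euclidean space is \emph{$p$-rectifiable} if it is covered by countably many Lipschitz images of $\R^p$. It is \emph{purely $p$-unrectifiable} if it meets every $p$-rectifiable set in an $\mH^p$-null set. Besides Rademacher's theorem and the area formula, we use the following classical facts.

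\begin{thm}\label{thm:GMT}
Let $E\subset\R^n$ be a Borel set with $\mH^p(E)<\infty$ and let $\phi\colon E\to\R^p$ be Lipschitz.
\begin{enumerate}[\rm(a)]
\item $E$ is a disjoint union of a $p$-rectifiable and a purely $p$-unrectifiable Borel set.
\item The fibre $\phi^{-1}(z)$ is finite for $\Leb_p$-almost every $z$.
\item If $E$ is purely $p$-unrectifiable and $p\le n$, then its orthogonal projection onto almost every $p$-dimensional subspace is $\mH^p$-null.
\item If $E$ is purely $p$-unrectifiable and $\delta>0$, then for $\mH^p$-almost every $x\in E$,
\[
\limsup_{s\to0}\sup_{0<r<\delta}(rs)^{-p}\,\mH^p(C_\phi(x,r,s))>0,
\]
where $C_\phi(x,r,s)=\{y\in E\cap B(x,r):\|\phi(y)-\phi(x)\|<s\|y-x\|\}$.
\end{enumerate}
\end{thm}

Parts (a)--(c) are contained in \cite[Theorems~15.6, 7.7 and~18.1]{Mat95}; part (c) is the Besicovitch--Federer theorem. Part (d) is \cite[Lemma~2.2]{HJJL12}. It also follows by applying \cite[Corollary~15.15]{Mat95} to the graph of $\phi$.

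For compact $X\subset\R^N$, let $\Lip(X)$ be the Banach space of Lipschitz functions on $X$. A Borel set $\mathcal A\subset\Lip(X)$ is \emph{prevalent} if there is a compactly supported probability measure $\eta$ on $\Lip(X)$ such that, for every $h$, we have $h+g\in\mathcal A$ for $\eta$-almost every $g$. Prevalent sets are non-empty, and their translates and countable intersections are prevalent \cite{HSY92}. A Borel property of typical observables is prevalent: take for $\eta$ the uniform distribution on a ball in $\mP$.

The properties we consider define Borel subsets of $C(X)$, and hence of $\Lip(X)$. For singularity of push-forward measures this follows from the description by $S(\phi,\nu)$. As for injectivity, $\phi_{h,k}$ is almost surely injective exactly when the upper semicontinuous function
\[
h\mapsto\inf_u\int\|u(\phi_{h,k}(x))-x\|\,d\mu(x)
\]
vanishes, where $u$ runs over bounded continuous maps $\R^k\to\R^N$.

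\section{Probabilistic embedding theorem for affine families}\label{sec:affine}

In this section $(X,\mu)$ is a standard Borel probability space and
\[
\phi_\alpha(x)=b(x)+A(x)\alpha,\qquad\alpha\in\R^m,
\]
where $b\colon X\to\R^p$ and $A\colon X\to\Lin(\R^m;\R^p)$ are Borel maps.

\begin{thm}[\textbf{Injectivity over the singular part}]\label{thm:affine}
Let $\pi\colon X\to W$ be a Borel map into a standard Borel space. There is a Borel set $G\subset\R^m\times X$ of full $\Leb_m\otimes\mu$-measure with the following property. If $(\alpha,x),(\alpha,y)\in G$ satisfy
\[
\pi(x)=\pi(y)=w\quad\text{and}\quad\phi_\alpha(x)=\phi_\alpha(y)\in S(\phi_\alpha,\mu^\pi_w),
\]
then $\rank(A(x)-A(y))<p$.
\end{thm}

Put $\Phi(\alpha,x)=(\alpha,\phi_\alpha(x))$ and let $\gamma$ be the standard Gaussian measure on $\R^m$. For fixed $x$, the image of $\Phi(\cdot,x)$ is an affine $m$-plane in $\R^{m+p}$. The next lemma says that two transversal families of such planes cannot share a singular measure. This way of using Theorem~\ref{thm:DPR} is familiar from the theory of Alberti representations, see \cite{DPMR16}.

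\begin{lem}\label{lem:two}
Let $U,U'\subset\Lin(\R^m;\R^p)$ be closed balls such that
\begin{equation}\label{eq:admissible}
\rank(M-M')=p\qquad\text{for all }M\in U,\ M'\in U'.
\end{equation}
Let $\nu,\nu'$ be finite measures carried by $A^{-1}(U)$ and $A^{-1}(U')$, respectively. If a measure $\kappa$ satisfies $\kappa\le\Phi(\gamma\otimes\nu)$ and $\kappa\le\Phi(\gamma\otimes\nu')$, then $\kappa\ll\Leb_{m+p}$.
\end{lem}

\begin{proof}
Let $\Lambda=\Phi(\gamma\otimes\nu)$. Write the conditional expectation of $A$ given $\Phi$, with respect to $\gamma\otimes\nu$, as $M\circ\Phi$. Since $U$ is closed and convex, we may take $M$ to be a Borel map $\R^{m+p}\to U$. For the standard basis $e_1,\ldots,e_m$ of $\R^m$, define finite vector measures
\[
\tau_i=(e_i,Me_i)\,\Lambda.
\]
For $u\in C_c^\infty(\R^{m+p})$, the chain rule and Gaussian integration by parts give
\begin{align*}
\int\nabla u\cdot d\tau_i
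&=\iint\big\langle\nabla u(\Phi(\alpha,x)),(e_i,A(x)e_i)\big\rangle\,d\gamma(\alpha)\,d\nu(x)\\
&=\iint\frac{\partial}{\partial\alpha_i}\big[u(\Phi(\alpha,x))\big]\,d\gamma(\alpha)\,d\nu(x)
=\int\alpha_i\,u\,d\Lambda.
\end{align*}
So the divergence of $\tau_i$ is the finite measure $-\alpha_i\Lambda$. Also $|\tau_i|\ge\Lambda\ge\kappa$.

Define $M'$ and $\tau_i'$ in the same way from $\nu'$. At every point, the span of the $2m$ vectors $(e_i,Me_i)$, $(e_i,M'e_i)$ contains the vectors $(0,(M-M')e_i)$, and hence contains $\{0\}\times\R^p$ by \eqref{eq:admissible}. It also projects onto $\R^m$, so it equals $\R^{m+p}$. Now apply Theorem~\ref{thm:DPR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Put $\Psi(\alpha,x)=(\pi(x),\Phi(\alpha,x))$ and
\[
\Sigma=\{(w,\alpha,z)\in W\times\R^m\times\R^p:z\in S(\phi_\alpha,\mu_w^\pi)\}.
\]
The set $\Sigma$ is Borel. By Fubini's theorem, its section over each $w$ is $\Leb_{m+p}$-null.

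Fix closed balls $U,U'$ with rational centres and radii which satisfy \eqref{eq:admissible}. Let
\[
\Lambda=\Psi\big(\gamma\otimes\mu|_{A^{-1}(U)}\big),\qquad
\Lambda_w=\Phi\big(\gamma\otimes\mu^\pi_w|_{A^{-1}(U)}\big),
\]
so that $\Lambda=\int\delta_w\otimes\Lambda_w\,d\pi\mu(w)$. Define $\Lambda'$ and $\Lambda'_w$ likewise from $U'$. The minimum of the two measures can be written as $\Lambda\wedge\Lambda'=f\Lambda=f'\Lambda'$ with Borel functions $0\le f,f'\le1$. By uniqueness of disintegration,
\[
f(w,\cdot)\Lambda_w=f'(w,\cdot)\Lambda_w'\qquad\text{for $\pi\mu$-almost every }w.
\]
By Lemma~\ref{lem:two}, this common measure is absolutely continuous. Hence $(\Lambda\wedge\Lambda')(\Sigma)=0$, and so $\Sigma=Z\cup Z'$ for Borel sets with $\Lambda(Z)=\Lambda'(Z')=0$. Therefore the set
\begin{equation}\label{eq:bad}
\{(\alpha,x):A(x)\in U,\ \Psi(\alpha,x)\in Z\}\cup\{(\alpha,x):A(x)\in U',\ \Psi(\alpha,x)\in Z'\}
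\end{equation}
is null for $\gamma\otimes\mu$, and thus for $\Leb_m\otimes\mu$. Let $G$ be the complement of the union of the sets \eqref{eq:bad} over the countably many pairs $U,U'$.

Let $\alpha,x,y$ be as in the statement, so that $\Psi(\alpha,x)=\Psi(\alpha,y)\in\Sigma$. Suppose that $A(x)-A(y)$ has rank $p$. Full rank is an open condition, so $A(x)\in U$ and $A(y)\in U'$ for one of our pairs. The common value of $\Psi$ lies in $Z$ or in $Z'$. Thus $(\alpha,x)$ or $(\alpha,y)$ lies in \eqref{eq:bad}, a contradiction.
\end{proof}

\begin{rem}
Let $X\subset\R^N$ and let $\phi\colon X\to\R^p$ be any Borel map. For $x\ne y$, the map $L\mapsto L(x-y)$ from $\Lin(\R^N;\R^p)$ to $\R^p$ is onto. Taking $\pi$ constant, we see that for almost every $L$ the map $\phi+L$ is injective on the preimage of $S(\phi+L,\mu)$ with a $\mu$-null set removed. This contains \cite[Theorem~3.1]{BGS20} and, for $\phi=0$, recovers \cite[Theorem~1.2]{Tas25}.
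\end{rem}

\section{Sharp probabilistic Takens theorem}\label{sec:takens}

In this section $X$ is a Borel subset of a complete separable metric space, $\mu$ is a Borel probability measure on $X$, and $T\colon X\to X$ is an arbitrary Borel map. Fix $k\in\N$. As in \cite{BGS20}, functions $h_1,\ldots,h_m$ on $X$ form a \emph{$2k$-interpolating family} if their linear combinations take arbitrary prescribed values on every set of at most $2k$ points. For $X\subset\R^N$, a basis of $\mP$ is such a family \cite[Remark~4.2]{BGS20}.

Fix a countable dense subset of the ambient space. Call a ball \emph{basic} if its centre is in this set and its radius is rational. For each basic ball $B$ choose a bounded Lipschitz function $\chi_B$ equal to $1$ on $B$ and to $0$ outside the concentric ball $2B$ of twice the radius. In $\R^N$ we can take $\chi_B$ smooth. Let $\mD$ be the countable set of rational linear combinations of the functions $\chi_B$.

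For a monic polynomial $Q(t)=\sum_{j=0}^pc_jt^j$ with rational coefficients, put
\[
\pi_Q(x)=\sum_{j=0}^pc_j\,\delta_{T^jx}.
\]
A finitely supported signed measure is determined by its values on basic balls, so we may regard $\pi_Q$ as a Borel map $X\to\R^{\N}$.

\begin{defn}\label{defn:singular}
A \emph{test} is a pair $(p,\pi)$ where either $p=k$ and $\pi$ is constant, or $1\le p<k$ and $\pi=\pi_Q$ for a monic rational polynomial $Q$ of degree $p$. A Borel observable $h$ \emph{passes} the test if
\[
\phi_{h,p}\,\mu^\pi_w\perp\Leb_p\qquad\text{for $\pi\mu$-almost every }w.
\]
It is \emph{$k$-singular} if it passes all of these countably many tests.
\end{defn}

Proposition~\ref{prop:tests} below shows that this agrees with \eqref{eq:ksing} for countable-to-one maps.

\begin{thm}[\textbf{Sharp probabilistic Takens theorem -- extended version}]\label{thm:main}
Let $h\colon X\to\R$ be Borel. In {\rm(a)} and {\rm(b)}, let $h_1,\ldots,h_m$ be a $2k$-interpolating family of Borel functions and put $h_\alpha=h+\sum_i\alpha_ih_i$.
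\begin{enumerate}[\rm(a)]
\item For almost every $\alpha\in\R^m$, if $h_\alpha$ is $k$-singular, then $\phi_{h_\alpha,k}$ is almost surely injective.
\item For almost every $\alpha\in\R^m$, if $\phi_{h_\alpha,k}\mu\perp\Leb_k$, then on a Borel set of full measure the vector $\phi_{h_\alpha,k}(x)$ determines the whole sequence $(h_\alpha(T^nx))_{n\ge0}$.
\item If $\phi_{h+g,k}$ is almost surely injective for every $g\in\mD$, then $h$ is $k$-singular.
\end{enumerate}
\end{thm}

Part (b) extends the almost sure predictability proved in \cite{BGS24a} for Lipschitz maps and $k>\hdim\mu$. We begin with an algebraic lemma, which is related to the rank estimates in \cite[Lemma~4.5]{BGS20} and \cite{BGS24a}. For $p\le k$ we have $\phi_{h_\alpha,p}=\phi_{h,p}+A_p\alpha$, where $A_p(x)$ is the matrix with entries $h_i(T^jx)$, $0\le j<p$, $1\le i\le m$.

\begin{lem}\label{lem:algebra}
Let $x,y\in X$.
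\begin{enumerate}[\rm(i)]
\item If $x\ne y$, there is a test $(p,\pi)$ with $\pi(x)=\pi(y)$ and $\rank(A_p(x)-A_p(y))=p$.
\item Let $Q$ be monic of degree $p$ and let $f\colon X\to\R$. If $\pi_Q(x)=\pi_Q(y)$ and $\phi_{f,p}(x)=\phi_{f,p}(y)$, then $f(T^nx)=f(T^ny)$ for all $n\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\omega_j=\delta_{T^jx}-\delta_{T^jy}$. For (i), let $p\le k$ be the largest integer for which $\omega_0,\ldots,\omega_{p-1}$ are linearly independent. Then $p\ge1$, since $x\ne y$. A non-trivial linear combination of these measures is a non-zero signed measure on at most $2k$ points, so it cannot annihilate all the $h_i$. Hence the $p$ rows of $A_p(x)-A_p(y)$ are independent. If $p=k$, take $\pi$ constant. If $p<k$, then $\omega_p$ is a linear combination of $\omega_0,\ldots,\omega_{p-1}$. Its coefficients are rational because the $\omega_j$ are integer-valued. This relation says that $\pi_Q(x)=\pi_Q(y)$ for a monic rational $Q$ of degree $p$.

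For (ii), put $a_n=f(T^nx)-f(T^ny)$. Integrating $f\circ T^n$ against $\sum_jc_j\omega_j=0$ gives $\sum_{j=0}^pc_ja_{n+j}=0$ for every $n\geq0$. Since $c_p=1$ and $a_0=\cdots=a_{p-1}=0$, all the $a_n$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every test $(p,\pi)$ apply Theorem~\ref{thm:affine} to the family $\phi_{h_\alpha,p}$ and the map $\pi$. Let $G$ be the intersection of the resulting sets. For almost every $\alpha$, the Borel set $Y_\alpha=\{x:(\alpha,x)\in G\}$ has full measure. Fix such an $\alpha$.

Suppose that $h_\alpha$ is $k$-singular. After removing a null set from $Y_\alpha$, we have
\begin{equation}\label{eq:inS}
\phi_{h_\alpha,p}(x)\in S\big(\phi_{h_\alpha,p},\mu^\pi_{\pi(x)}\big)
\end{equation}
for every $x\in Y_\alpha$ and every test. If distinct $x,y\in Y_\alpha$ had the same image under $\phi_{h_\alpha,k}$, then the test given by Lemma~\ref{lem:algebra}(i) would contradict Theorem~\ref{thm:affine}. This proves (a).

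Under the assumption of (b), we can still arrange \eqref{eq:inS} for the test with $p=k$. So if distinct $x,y\in Y_\alpha$ have the same image under $\phi_{h_\alpha,k}$, the test given by Lemma~\ref{lem:algebra}(i) has $p<k$. Lemma~\ref{lem:algebra}(ii) then gives (b).

To prove (c), choose a Borel set $Y$ of full measure on which all the maps $\phi_{h+g,k}$, $g\in\mD$, are injective. Suppose that $h$ fails a test $(p,\pi)$, and write $\phi=\phi_{h,p}$. Then there is $w$ such that $\phi\mu^\pi_w$ is not singular and $\mu^\pi_w$ is carried by $Y_w=Y\cap\pi^{-1}(w)$. Note that
\begin{equation}\label{eq:injp}
\phi_{h+g,p}\text{ is injective on }Y_w\text{ for every }g\in\mD.
\end{equation}
This is clear for $p=k$, and follows from Lemma~\ref{lem:algebra}(ii) for $p<k$.

Let $\nu$ be the restriction of $\mu_w^\pi$ to $\{x:\phi(x)\notin S(\phi,\mu_w^\pi)\}$. Then $\nu\ne0$ and $\phi\nu\ll\Leb_p$. For $\nu\otimes\nu$-almost every $(x,y)$, the $2p$ coordinates of $(\phi(x),\phi(y))$ are therefore distinct, and hence so are the points $T^jx,T^jy$, $0\le j<p$. By countability, there are basic balls $B_j,B_j'$, $0\le j<p$, whose doubles are pairwise disjoint, such that the disjoint sets
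\[
K=Y_w\cap\bigcap_{j<p}T^{-j}(B_j),\qquad K'=Y_w\cap\bigcap_{j<p}T^{-j}(B'_j)
\]
both have positive $\nu$-measure. Let $f,f'$ be the densities of $\phi(\nu|_K)$ and $\phi(\nu|_{K'})$. The function
\[
t\mapsto\int_{\R^p}\min\{f(z-t),f'(z)\}\,dz
\]
is continuous, by continuity of translation in $L^1$. By Fubini's theorem it is not identically zero. So it is positive at some $t=(t_0,\ldots,t_{p-1})\in\mathbb Q^p$.

Take $g=\sum_jt_j\chi_{B_j}\in\mD$. Then $\phi_{h+g,p}=\phi+t$ on $K$ and $\phi_{h+g,p}=\phi$ on $K'$. Thus the images of $\nu|_K$ and $\nu|_{K'}$ under $\phi_{h+g,p}$ are not mutually singular. But by \eqref{eq:injp} they are carried by disjoint Borel sets. This contradiction proves (c).
\end{proof}

\begin{cor}\label{cor:iff}
Let $X\subset\R^N$. Then $\phi_{h,k}$ is almost surely injective for a typical observable if and only if a typical observable is $k$-singular. If $X$ is compact, the same equivalence holds for prevalent Lipschitz observables.
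\end{cor}

\begin{proof}
Let $\mI$ be the set of observables with $\phi_{h,k}$ almost surely injective, and let $\mS$ be the set of $k$-singular ones. Both notions of largeness are preserved by countable intersections and by translations by elements of $\mD$. By Theorem~\ref{thm:main}(a), the complement of $\mS\setminus\mI$ is large, so $\mI$ is large if $\mS$ is. By Theorem~\ref{thm:main}(c), $\mS\supset\bigcap_{g\in\mD}(\mI-g)$, which gives the converse.
\end{proof}

In two important cases most of the tests can be discarded.

\begin{prop}\label{prop:tests}
Let $h\colon X\to\R$ be Borel.
\begin{enumerate}[\rm(i)]
\item If $T$ is countable-to-one, then $h$ is $k$-singular if and only if \eqref{eq:ksing} holds.
\item If $\mu$-almost every point has an infinite forward orbit, then $h$ is $k$-singular if and only if $\phi_{h,k}\mu\perp\Leb_k$ and, for $1\le p<k$, almost all conditional measures of $\mu$ on the fibres of $T^p$ have singular image under $\phi_{h,p}$.
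\end{enumerate}
\end{prop}

\begin{proof}
(i) For $q<p$, the set $\phi_{h,p}(X_q)$ lies in the Lebesgue null set of vectors with two equal coordinates. In particular, the test with $p=k$ is equivalent to \eqref{eq:ksing} for $p=k$.

Let $Q$ have degree $p<k$. If $\pi_Q(x)=w\ne0$, then one of the points $x,\ldots,T^px$ is among the finitely many atoms of $w$. So $\pi_Q^{-1}(w)$ is countable, and every measure on it has singular image. If $\pi_Q(x)=0$, then $x,\ldots,T^px$ are not distinct, so $x\in X_1\cup\cdots\cup X_p$. Hence $h$ passes $(p,\pi_Q)$ exactly when the restriction of $\mu$ to $X_p\cap\pi_Q^{-1}(0)$ has singular image under $\phi_{h,p}$. It remains to note that $X_p$ is covered by the sets $\pi_Q^{-1}(0)$ with $Q=t^p-t^a$, $0\le a<p$.

(ii) Let $Q$ have degree $p<k$, and let $a$ be the least index with $c_a\ne0$. If $x$ has an infinite forward orbit, then $T^ax$ is the only atom of $\pi_Q(x)$ whose forward orbit contains all the atoms. So $\pi_Q(x)$ determines $T^ax$ among such points. If $a<p$, one coordinate of $\phi_{h,p}$ is therefore almost surely constant on almost every fibre, and the test is passed. If $a=p$, then $Q=t^p$, and $\pi_Q$ has the same fibres as $T^p$.
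\end{proof}

Theorem~\ref{thm:main_simple} follows from Theorem~\ref{thm:main}(a), Corollary~\ref{cor:iff} and Proposition~\ref{prop:tests}(i). We also obtain sufficient conditions in terms of Hausdorff measures.

\begin{cor}\label{cor:holder}
Let $\beta,\theta\in(0,1]$. In the setting of Theorem~\ref{thm:main}, let $T$ be locally $\theta$-H\"older and let $h,h_1,\ldots,h_m$ be locally $\beta$-H\"older. Put $s_p=\beta(1+\theta+\cdots+\theta^{p-1})$, and assume one of the following.
\begin{enumerate}[\rm(i)]
\item $T$ is countable-to-one and $\mu|_{X_p}\perp\mH^{s_p}$ for $p=1,\ldots,k$.
\item Almost every point has an infinite forward orbit, $\mu\perp\mH^{s_k}$, and for $1\le p<k$ almost all conditional measures on the fibres of $T^p$ are singular to $\mH^{s_p}$.
\end{enumerate}
Then $\phi_{h_\alpha,k}$ is almost surely injective for almost every $\alpha$.
\end{cor}

\begin{proof}
The function $h_\alpha\circ T^j$ is locally $\beta\theta^j$-H\"older. So, locally, $\phi_{h_\alpha,p}$ maps a set of diameter $r$ into a box of volume $O(r^{s_p})$. It therefore maps $\mH^{s_p}$-null sets to Lebesgue null sets. By Proposition~\ref{prop:tests}, every $h_\alpha$ is $k$-singular.
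\end{proof}

Case (i) with $\theta=1$ and $T$ injective gives \cite[Theorem~4.3]{BGS20}, since a non-zero $\sigma$-finite measure can be replaced by an equivalent probability measure.

\begin{rem}[\textbf{Infinite-dimensional phase spaces}]\label{rem:infinite}
Outside $\R^N$, a finite interpolating family of Lipschitz functions need not exist. Instead, let $h_1,h_2,\ldots$ be the functions $\chi_B$, rescaled so that $h_i$ has supremum norm and Lipschitz constant at most $2^{-i}$. Let $\alpha\in[0,1]^\N$ be distributed by the product Lebesgue measure. Then Theorem~\ref{thm:main} and Corollary~\ref{cor:holder} hold for $h_\alpha=h+\sum_{i\ge1}\alpha_ih_i$.

Indeed, fix $m$ and a test $(p,\pi)$, and write $\alpha=(\alpha',\alpha'')$ with $\alpha'\in[0,1]^m$. Apply Theorem~\ref{thm:affine} on the space of pairs $(x,\alpha'')$, with parameter $\alpha'$ and conditioning map $(x,\alpha'')\mapsto(\pi(x),\alpha'')$. This gives a Borel set of pairs $(\alpha,x)$ of full measure. Let $G$ be the intersection of these sets over all $m$ and all tests. Any given finite set is interpolated by $h_1,\ldots,h_m$ for large $m$, so Lemma~\ref{lem:algebra}(i) holds with $m$ depending on $x,y$. The rest of the proof is unchanged.
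\end{rem}

\begin{rem}
Singularity is not necessary for the injectivity of an individual map: take $k=1$, the Lebesgue measure on $[0,1]$, and any $h$ close to the identity in $\Lip([0,1])$. This is why Corollary~\ref{cor:iff} concerns typical observables. However, if $\phi_{h,k}$ is almost surely injective, then $\phi_{h,k+1}\mu$ is carried by the graph of a Borel function, and so is singular.
\end{rem}

\section{The critical dimension}\label{sec:critical}

We return to $X\subset\R^N$ and identify $\mP$ with $\R^m$ by a choice of basis. We call $T$ \emph{locally bi-Lipschitz} if it is bi-Lipschitz on a neighbourhood in $X$ of each point. Such a map is countable-to-one.

\begin{thm}[\textbf{Critical dimension -- extended version}]\label{thm:crit}
Let $\mu$ be a Borel probability measure on a Borel set $X\subset\R^N$, let $T\colon X\to X$ be Borel and let $k\in\N$. Suppose that $\mu|_{X_p}$ is carried by a Borel set of $\sigma$-finite $\mH^p$-measure for $p=1,\ldots,k$. Consider the condition
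\begin{equation}\label{eq:U}
\mu|_{X_p}\text{ is purely $p$-unrectifiable for }p=1,\ldots,k.
\end{equation}
\begin{enumerate}[\rm(a)]
\item Let $T$ be locally bi-Lipschitz. Then $\phi_{h,k}$ is almost surely injective for a typical observable if and only if \eqref{eq:U} holds. For compact $X$, the same is true for prevalent Lipschitz observables.
\item Let $X$ be compact, $T$ Lipschitz and countable-to-one, and $\mu$ invariant. Then $\phi_{h,k}$ is almost surely injective for a prevalent Lipschitz observable if and only if \eqref{eq:U} holds.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:crit_simple} is a special case. By Corollary~\ref{cor:iff}, we have to decide when the images in \eqref{eq:ksing} are singular. For distinct points $u_0,\ldots,u_{p-1}\in\R^N$, where $p\le k$, and for $v\in\R^N$, the polynomial
\begin{equation}\label{eq:hermite}
P_{j,v}(u)=\langle v,u-u_j\rangle\prod_{l\ne j}\frac{\|u-u_l\|^2}{\|u_j-u_l\|^2}
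\end{equation}
belongs to $\mP$. Its gradient is $v$ at $u_j$ and $0$ at every other $u_l$.

\begin{lem}\label{lem:rect}
Let $T$ and $h$ be locally Lipschitz. Let $\nu$ be a finite measure carried by a $p$-rectifiable Borel subset of $X_p$, with $T^j\nu\ll\mH^p$ for $0\le j<p$. Then $\phi_{h+P,p}\,\nu\ll\Leb_p$ for almost every $P\in\mP$.
\end{lem}

\begin{proof}
By \cite[3.2.18]{F69}, $\nu$ is a countable sum of measures $\psi\lambda$, where $\psi\colon K\to X_p$ is bi-Lipschitz, $K\subset\R^p$ is compact and $\lambda\ll\Leb_p|_K$. It suffices to treat one of them. Extend $\psi_j=T^j\circ\psi$ and $f_j=h\circ T^j\circ\psi$ to Lipschitz maps on $\R^p$. By the area formula, $\psi_j$ maps the set where $\rank D\psi_j<p$ to an $\mH^p$-null set. Since $\psi_j\lambda\ll\mH^p$, it follows that at $\lambda$-almost every $u$ all the maps $\psi_j,f_j$ are differentiable and all the $D\psi_j(u)$ are injective.

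On $K$, the map $\phi_{h+P,p}\circ\psi$ agrees with $(f_j+P\circ\psi_j)_{j<p}$. At a point $u$ as above, the derivative of the latter has rows
\[
Df_j(u)+DP(\psi_j(u))\,D\psi_j(u).
\]
The points $\psi_j(u)$ are distinct, so by \eqref{eq:hermite} these rows can be prescribed arbitrarily by the choice of $P$. The Jacobian at $u$ is thus a non-zero polynomial function of $P$. By Fubini's theorem, for almost every $P$ the Jacobian is non-zero $\lambda$-almost everywhere. The area formula now gives the assertion.
\end{proof}

\begin{lem}\label{lem:transv}
Let $T$ be locally bi-Lipschitz and $x_0\in X_p$. There are $c>0$ and a neighbourhood $V$ of $x_0$ in $X$ such that
\begin{equation}\label{eq:transv}
\sigma_p(A_p(x)-A_p(y))\ge c\|x-y\|\qquad\text{for }x,y\in V.
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{eq:hermite} with $u_j=T^jx_0$. For distinct $x,y$ near $x_0$, the numbers $d_j=\|T^jx-T^jy\|$, $j<p$, are uniformly comparable to $\|x-y\|$. Put $v_j=(T^jx-T^jy)/d_j$. By the mean value theorem,
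\[
P_{j,v_j}(T^lx)-P_{j,v_j}(T^ly)=\delta_{jl}\,d_j+o(\|x-y\|)\qquad\text{as }x,y\to x_0.
\]
So, near $x_0$, the least singular value of this $p\times p$ matrix is at least a fixed multiple of $\|x-y\|$. The matrix is the composition of $A_p(x)-A_p(y)$ with the map $t\mapsto\sum_jt_jP_{j,v_j}$, whose norm is bounded independently of $x,y$. This gives \eqref{eq:transv}.
\end{proof}

The next statement is a variant of the Besicovitch--Federer theorem for transversal families, due to Hovila, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Ledrappier \cite{HJJL12}. They assume transversality on the whole ambient space, while we have it only on the set itself. We therefore include a proof, which follows the classical scheme.

\begin{prop}\label{prop:BF}
Let $E\subset\R^N$ be compact and purely $p$-unrectifiable, with $\mH^p(E)<\infty$. Let $\phi_\alpha=b+A\alpha$, where $b\colon E\to\R^p$ and $A\colon E\to\Lin(\R^m;\R^p)$ are Lipschitz and $\sigma_p(A(x)-A(y))\ge c\|x-y\|$ for some $c>0$ and all $x,y\in E$. Then $\phi_\alpha(\mH^p|_E)\perp\Leb_p$ for almost every $\alpha\in\R^m$.
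\end{prop}

\begin{proof}
Put $\nu=\mH^p|_E$ and let $L>0$ be a Lipschitz constant for $A$. For $n\in\N$ let $F_n$ be the set of $(\alpha,x)\in\R^m\times E$ such that
\begin{gather}
\phi_\alpha\nu\big(B(\phi_\alpha(x),\rho)\big)\le n\rho^p\quad\text{for all }\rho>0,\label{eq:F1}\\
\phi_\alpha(y)\ne\phi_\alpha(x)\quad\text{for all }y\in E\text{ with }0<\|y-x\|\le1/n.\label{eq:F2}
\end{gather}
It is Borel, since \eqref{eq:F1} is a closed condition and \eqref{eq:F2} fails on a $\sigma$-compact set. For each $\alpha$, by \eqref{eq:maximal} and Theorem~\ref{thm:GMT}(b), $\nu$-almost every $x$ with $\phi_\alpha(x)\notin S(\phi_\alpha,\nu)$ satisfies $(\alpha,x)\in\bigcup_nF_n$. So it is enough to prove that each $F_n$ is $\Leb_m\otimes\nu$-null. By Theorem~\ref{thm:GMT}(d) and Fubini's theorem, this follows once we show that for every $x\in E$ and almost every $\alpha$ with $(\alpha,x)\in F_n$,
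\begin{equation}\label{eq:cone}
\lim_{s\to0}\sup_{0<r<1/n}(rs)^{-p}\,\nu(C_{\phi_\alpha}(x,r,s))=0.
\end{equation}
(This condition is Borel in $(\alpha,x)$, as $r$ and $s$ may be taken rational.)

Fix $x$. By inner regularity and the Lebesgue density theorem, we may assume that $\alpha$ is a density point of a compact set $F\subset\{\alpha':(\alpha',x)\in F_n\}$. Take a Whitney decomposition of $\R^m\setminus F$ into closed cubes $R$ with disjoint interiors and $|R|\le\operatorname{dist}(R,F)\le4|R|$. Let $\mW_s$ consist of the cubes which meet $B(\alpha,2s/c)$. They lie in $B(\alpha,4s/c)\setminus F$, so
\begin{equation}\label{eq:whitney}
\sum_{R\in\mW_s}|R|^m=o(s^m)\qquad\text{as }s\to0.
\end{equation}
For each cube choose $\alpha_R\in F$ within distance $5|R|$ of all points of $R$.

Let $0<r<1/n$ and $y\in C_{\phi_\alpha}(x,r,s)$; in particular $y\ne x$. By the bound on $\sigma_p$, the set $H_y=\{\alpha':\phi_{\alpha'}(y)=\phi_{\alpha'}(x)\}$ is an affine $(m-p)$-plane at distance less than $s/c$ from $\alpha$. By \eqref{eq:F2} it misses $F$. Hence the cubes of $\mW_s$ cover a disc of radius $s/c$ in $H_y$, which gives
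\begin{equation}\label{eq:disc}
(s/c)^{m-p}\le\sum_{R\in\mW_s,\ R\cap H_y\ne\emptyset}|R|^{m-p}.
\end{equation}
If $\alpha'\in R\cap H_y$, then
\[
\|\phi_{\alpha_R}(y)-\phi_{\alpha_R}(x)\|=\|(A(y)-A(x))(\alpha_R-\alpha')\|<5Lr|R|.
\]
By \eqref{eq:F1} for $(\alpha_R,x)$, the points $y$ for which a given $R$ occurs in \eqref{eq:disc} lie in a set of measure at most $n(5Lr|R|)^p$. Integrating \eqref{eq:disc} in $y$, we get
\[
(s/c)^{m-p}\,\nu(C_{\phi_\alpha}(x,r,s))\le n(5Lr)^p\sum_{R\in\mW_s}|R|^m.
\]
Together with \eqref{eq:whitney}, this proves \eqref{eq:cone}.
\end{proof}

If $T$ is merely Lipschitz, \eqref{eq:transv} may fail. We then use perturbations which depend on the dynamics, chosen so that every coordinate of the delay map changes by a linear function of the same point $T^{p-1}x$.

\begin{prop}\label{prop:last}
Let $X$ be compact and $T$ Lipschitz. Let $\nu$ be a finite measure carried by a Borel subset of $X_p$ of $\sigma$-finite $\mH^p$-measure. If $T^{p-1}\nu$ vanishes on all $p$-rectifiable Borel sets, then $\phi_{h,p}\nu\perp\Leb_p$ for a prevalent $h\in\Lip(X)$.
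\end{prop}

\begin{proof}
The measure $\nu$ is carried by countably many compact sets $K$ such that $\mH^p(K)<\infty$ and the sets $K,T(K),\ldots,T^{p-1}(K)$ are pairwise disjoint. Since countable intersections of prevalent sets are prevalent, we may assume that $\nu$ is carried by one such $K$. For $j<p$ choose a smooth function $\zeta_j$ equal to $1$ on $T^j(K)$ and to $0$ on the other sets. For a matrix $L\in\Lin(\R^N;\R^p)$ with rows $l_0,\ldots,l_{p-1}$, put
\[
g_L(x)=\sum_{j<p}\zeta_j(x)\,\langle l_j,T^{p-1-j}x\rangle.
\]
The map $L\mapsto g_L\in\Lip(X)$ is linear, and for every $h$,
\begin{equation}\label{eq:last}
\phi_{h+g_L,p}(x)=\phi_{h,p}(x)+L\,T^{p-1}x\qquad\text{for }x\in K.
\end{equation}

Fix $h\in\Lip(X)$ and let $\Gamma=(\phi_{h,p},T^{p-1})\colon K\to\R^p\times\R^N$. The compact set $\Gamma(K)$ has finite $\mH^p$-measure, so it splits into a $p$-rectifiable part $E_r$ and a purely $p$-unrectifiable part $E_u$. The projection of $E_r$ to $\R^N$ lies in a $\sigma$-compact $p$-rectifiable set, which is null for $T^{p-1}\nu$. Hence $\Gamma\nu$ is carried by $E_u$.

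The linear map $(z,y)\mapsto z+Ly$ factors through the orthogonal projection onto the $p$-plane $\{(z,L^*z):z\in\R^p\}$. As $L$ varies, these planes form a smooth chart of the Grassmannian. By Theorem~\ref{thm:GMT}(c), for almost every $L$ this linear map sends $E_u$ to a Lebesgue null set. By \eqref{eq:last}, $\phi_{h+g_L,p}\nu$ is then singular. This proves prevalence, with $\eta$ the distribution of $g_L$ for $L$ uniform in a ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix $p\le k$ and put $\nu=\mu|_{X_p}$. By the Lebesgue decomposition and Theorem~\ref{thm:GMT}(a),
\[
\nu=\nu^0+\nu^r+\nu^u,
\]
where $\nu^0\perp\mH^p$ and $\nu^r,\nu^u\ll\mH^p$, the measure $\nu^r$ is carried by a $p$-rectifiable set, and $\nu^u$ is carried by a purely $p$-unrectifiable set of $\sigma$-finite $\mH^p$-measure. The measure $\nu$ is purely $p$-unrectifiable exactly when $\nu^r=0$. Also, $\phi_{h,p}\nu^0$ is singular for every locally Lipschitz $h$. We claim that
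\begin{equation}\label{eq:claim}
\phi_{h,p}\nu^r\ll\Leb_p\qquad\text{and}\qquad\phi_{h,p}\nu^u\perp\Leb_p
\end{equation}
for a typical $h$ in case (a), and for a prevalent $h$ in case (b).

In case (a), preimages of $\mH^p$-null sets under $T^j$ are $\mH^p$-null, so Lemma~\ref{lem:rect} applies to $\nu^r$. By Lemma~\ref{lem:transv}, $\nu^u$ is carried by countably many compact purely $p$-unrectifiable sets of finite $\mH^p$-measure, on each of which \eqref{eq:transv} holds. The maps $\phi_{h,p}$ and $A_p$ are Lipschitz on these sets, so Proposition~\ref{prop:BF} gives the second half of \eqref{eq:claim}.

In case (b), each set $Z=X_1\cup\cdots\cup X_q$ satisfies $Z\subset T^{-1}(Z)$, and the two sets have equal measure. Hence $\nu$ is invariant. The measure $T\nu^0\le\nu$ is carried by an $\mH^p$-null set, so $T\nu^0\le\nu^0$, and equality holds because the total masses agree. Thus $\nu^r+\nu^u$ is invariant. The measure $T\nu^r\le\nu^r+\nu^u$ is carried by a $p$-rectifiable set, so in the same way $T\nu^r=\nu^r$, and then $T\nu^u=\nu^u$. Now Lemma~\ref{lem:rect} applies to $\nu^r$, and Proposition~\ref{prop:last} applies to $\nu^u$. This proves the claim.

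By Proposition~\ref{prop:tests}(i), a locally Lipschitz observable satisfying \eqref{eq:claim} for every $p$ is $k$-singular if and only if \eqref{eq:U} holds. Hence $k$-singularity is typical (respectively, prevalent) if \eqref{eq:U} holds, and its negation is typical (respectively, prevalent) otherwise. Corollary~\ref{cor:iff} completes the proof.
\end{proof}

\begin{rem}\label{rem:energy}
Some assumption on the size of $\mu$ is needed in Theorem~\ref{thm:crit}. Let $T$ be locally bi-Lipschitz and suppose that $\int\|x-y\|^{-k}\,d\mu(y)<\infty$ for $x$ in a subset of $X_k$ of positive measure. Let $\nu$ be the restriction of $\mu$ to a set of positive measure on which this integral is bounded and \eqref{eq:transv} holds with $p=k$. For $x,y$ in this set, the polynomials $P$ in a fixed ball with $\|\phi_{h+P,k}(x)-\phi_{h+P,k}(y)\|<1/n$ have measure $O(n^{-k}\|x-y\|^{-k})$. As in \cite[Theorem~9.7]{Mat95}, Fatou's lemma and Fubini's theorem give $\phi_{h+P,k}\nu\ll\Leb_k$ for almost every $P$. By Corollary~\ref{cor:iff}, the conclusion of Theorem~\ref{thm:BGS} fails, whether or not $\mu$ is purely unrectifiable. For measures covered neither by this remark nor by Theorem~\ref{thm:crit}, Corollary~\ref{cor:iff} still applies, but we do not know a geometric form of it.
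\end{rem}

\section{Examples}\label{sec:examples}

\subsection{A solenoid of dimension two}
On the solid torus $\{(\xi,z)\in\mathbb C^2:|\xi|=1,\ |z|\le1\}\subset\R^4$ consider the smooth embedding
\[
T(\xi,z)=\Big(\xi^4,\frac z4+\frac\xi2\Big).
\]
Let $X$ be its attractor. The map $T$ is bi-Lipschitz on $X$ and has finitely many fixed points. For $t\in[0,1)$ and $\omega\in\Omega=\{0,1,2,3\}^\N$, put $t_0=t$, $t_n=(t_{n-1}+\omega_n)/4$ and
\[
\Pi(t,\omega)=\Big(e^{2\pi it},\ 2\sum_{n\ge1}4^{-n}e^{2\pi it_n}\Big).
\]
The map $\Pi$ parametrizes $X$. The natural (SRB) measure $\mu$ is the image under $\Pi$ of the product of the Lebesgue measure and the uniform Bernoulli measure.

\begin{prop}
The measure $\mu$ is comparable to $\mH^2|_X$, and $\phi_{h,2}$ is almost surely injective for a typical observable $h$.
\end{prop}

\begin{proof}
Give $\Omega$ the ultrametric $d(\omega,\omega')=4^{-n}$, where $n$ is the first index at which the sequences differ. The corresponding numbers $e^{2\pi it_n}$ are at least $\sqrt2$ apart, so
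\[
2\big(\sqrt2-\tfrac23\big)\,d(\omega,\omega')\le\|\Pi(t,\omega)-\Pi(t,\omega')\|\le\tfrac{16}3\,d(\omega,\omega').
\]
Let $I$ be $[0,\frac12)$ or $[\frac12,1)$. The map $\Pi$ is uniformly Lipschitz in $t$ and its first coordinate is bi-Lipschitz on $I$. Hence $\Pi$ is bi-Lipschitz on $I\times\Omega$. The product measure of a ball of radius $r\le1$ in $I\times\Omega$ is comparable to $r^2$, so $\mu$ is comparable to $\mH^2|_X$.

It remains to check that $X$ is purely $2$-unrectifiable; then Theorem~\ref{thm:crit_simple} applies. Let $\psi\colon\R^2\to\R^4$ be Lipschitz and $K=\psi^{-1}(\Pi(I\times\Omega))$. On $K$ write $\psi(u)=\Pi(t(u),\omega(u))$ with Lipschitz maps $t,\omega$, and extend $t$ to a Lipschitz function on $\R^2$. If $u\in K$ is a density point, then any $v\in K$ can be joined to $u$ by a finite chain in $K$ with steps $o(\|u-v\|)$ as $v\to u$. The ultrametric inequality gives $d(\omega(u),\omega(v))=o(\|u-v\|)$. If $\psi$ and $t$ are also differentiable at $u$, then $D\psi(u)$ vanishes on the kernel of $Dt(u)$, and so has rank at most one. By the area formula, $\mH^2(\psi(K))=0$.
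\end{proof}

For this system the bound of \cite{SYC91} is $k=5$ and that of Theorem~\ref{thm:BGS} is $k=3$. The value $k=2$ is optimal by \cite{BGS24b}.

\subsection{A hyperbolic toral automorphism}
Let $T$ be a hyperbolic automorphism of the two-dimensional torus, smoothly embedded in $\R^4$, and let $\mu$ be the Haar measure. Again $\mu$ is an SRB measure comparable to $\mH^2$ on the phase space, but now it is carried by a rectifiable set. By Theorem~\ref{thm:crit_simple}, almost sure injectivity of $\phi_{h,2}$ is neither typical nor prevalent, while $k=3$ suffices by Theorem~\ref{thm:BGS}. So the least number of measurements which typically suffices is not a function of the dimension, even among uniformly hyperbolic attractors.

\end{document}
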